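\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Virtually nilpotent groups with subexponential geodesic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterise the virtually abelian groups, and more generally the virtually $2$-step nilpotent groups, which have polynomial geodesic growth with respect to some finite generating set. The characterisation is an inequality for a representation of a finite quotient of the group. The same inequality characterises the virtually nilpotent groups of any step which have subexponential geodesic growth. In addition, we give groups whose geodesic growth is intermediate for some generating set and polynomial for none.
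\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Gromov's theorem~\cite{gromov} identifies polynomial volume growth with an algebraic property, namely, being virtually nilpotent. The \emph{geodesic} growth function counts shortest words instead of group elements, and its growth type depends on the generating set. Bridson, Burillo, Elder and \v{S}uni\'c~\cite{bbes} posed the problem of determining which groups have polynomial, or subexponential, geodesic growth with respect to \emph{some} generating set. In this paper we solve the polynomial problem for virtually abelian and virtually $2$-step nilpotent groups, and the subexponential problem for all virtually nilpotent groups.

Two algebraic conditions were found in~\cite{bbes}. Building on work of Shapiro~\cite{shapiro}, the authors showed that a group which maps onto $\Z^2$ always has exponential geodesic growth. They also showed that polynomial geodesic growth can be achieved if the normal closure of some element is abelian of finite index. Bishop~\cite{bishop} proved that a virtually abelian group never has intermediate geodesic growth, and Bishop and Elder~\cite{be} found a virtually Heisenberg group with polynomial geodesic growth. The work closest to ours is that of Bodart~\cite{bodart}, who gave the first example of intermediate geodesic growth, and a criterion which decides whether a \emph{given} generating set of a virtually nilpotent group has subexponential geodesic growth. His criterion reduces the problem above to asking which finite subgroups of $\mathrm{GL}_d(\Z)$ preserve a polytope with a certain combinatorial property. We answer this question.

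Let $H$ be a torsion-free nilpotent normal subgroup of finite index in a finitely generated group $G$. The finite group $F=G/H$ acts on $V=H^{\mathrm{ab}}\otimes\R$. Consider the following procedure. If the trivial representation occurs $m$ times in $V$, enlarge $V$ as little as possible so that it contains $m$ copies of the regular representation. Then restrict to a proper subgroup and repeat, until the trivial group is reached. The \emph{width} $\wid_F(V)$ is the largest dimension that can be obtained in this way; it can be computed from the character of $V$. We show in \cref{thm:main} that $G$ has subexponential geodesic growth with respect to some finite monoid generating set if and only if
\[
\wid_F(V)\leqslant |F|,
\]
and that polynomial growth can then be achieved if $H$ has step at most $2$. We also give the corresponding characterisation for symmetric generating sets. Both conditions of~\cite{bbes} are special cases, and we will see that neither has a converse.

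The restriction on the step cannot be removed. We show in \cref{thm:free} that if $G$ is virtually a free nilpotent group of rank at least $2$ and step at least $3$, then its geodesic growth is at least $\exp(cn^{1/3})$ for \emph{every} generating set. Together with \cref{thm:main}, this gives groups whose slowest geodesic growth is intermediate. We do not obtain a general characterisation of polynomial geodesic growth in step $3$ and above.

\Cref{sec:notation} fixes our notation, and \cref{sec:width} develops the basic properties of the width. In \cref{sec:colourings} we determine when a representation admits an invariant polytope with an equivariant proper colouring, which is the main step of the paper. Non-equivariant results on extending colourings by subdivision were proved by Izmestiev, Klee and Novik~\cite[Theorem~3.1]{ikn}; the width is an obstruction which arises from combining symmetry with convexity. We apply the colouring theorem to geodesic growth in \cref{sec:growth}, and we treat groups of higher step in \cref{sec:higher}.

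\section{Notation}\label{sec:notation}

A \emph{generating set} of a group $G$ is a finite set $S$ which generates $G$ as a monoid, together with a positive integer weight $\omega(s)$ for each $s\in S$. It is \emph{unweighted} if all weights are $1$, and \emph{symmetric} if inversion preserves $S$ and $\omega$. A word $\sigma\in S^*$ represents an element $\overline{\sigma}\in G$, and its weight $\omega(\sigma)$ is the sum of the weights of its letters. It is a \emph{geodesic} if no word of smaller weight represents $\overline\sigma$. We write $\gamma_S(n)$ for the number of geodesics of weight at most $n$.

The geodesic growth is \emph{polynomial} if $\gamma_S$ is bounded above by a polynomial, and \emph{exponential} if $\gamma_S(n)\geqslant\alpha^n$ for some $\alpha>1$ and all large $n$. It is \emph{subexponential} if $\gamma_S(n)^{1/n}\to1$, and \emph{intermediate} if it is subexponential but not polynomial.

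\subsection{Configurations}

Let $V$ be a finite-dimensional real inner product space. A \emph{configuration} in $V$ is a finite set $A$ in which each element $a$ has a \emph{position} $p(a)\in V$. Distinct elements may have the same position. For $\xi\in V$ we abbreviate $\xi\cdot p(a)$ to $\xi\cdot a$, and we set
\[
h_A(\xi)=\max_{a\in A}\xi\cdot a
\quad\text{and}\quad
\Max_A(\xi)=\{a\in A\mid \xi\cdot a=h_A(\xi)\}.
\]
We say that $A$ is \emph{complete} if $h_A(\xi)>0$ for each $\xi\neq0$, that is, if $0$ is interior to the convex hull of its positions. A \emph{tie} is a subset of $\Max_A(\xi)$ for some $\xi\neq0$. Thus the ties of a complete configuration are the subsets whose positions lie on a common facet of the convex hull. Elements which lie in no tie can be deleted without changing $h_A$ or the ties. For $T\subseteq A$, we write $\spn T$ for the linear span of $p(T)$.

\begin{lemma}\label{lem:perturb}
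Let $A_1,\ldots,A_r$ be configurations in $V$, and let $X\subseteq V$ be compact. There is an $\epsilon>0$ with the following property. If each $A_i'$ is obtained from $A_i$ by moving positions by at most $\epsilon$, and $\xi$ is within distance $\epsilon$ of $X$, then there is a $\xi_0\in X$ such that $\Max_{A_i'}(\xi)\subseteq\Max_{A_i}(\xi_0)$ for each $i$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\epsilon\to0$ and $\xi\to\xi_0\in X$. An element which is not maximal at $\xi_0$ in $A_i$ is eventually not maximal at $\xi$ in $A_i'$, a contradiction.
\end{proof}

Taking $X$ to be the unit sphere, we see that a small perturbation of a complete configuration, which is again complete, has no new ties. We will also replace elements by small clusters.

\begin{lemma}\label{lem:cluster}
Let $A$ be complete, and let $Z_a$ be a nonempty configuration for each $a\in A$. Let $A_\epsilon$ be the disjoint union of the sets $Z_a$, with $z\in Z_a$ placed at $p(a)+\epsilon p(z)$. If $\epsilon>0$ is small, then $A_\epsilon$ is complete, and each of its ties is contained in $\bigcup_{a\in\Max_A(\xi)}\Max_{Z_a}(\xi)$ for some $\xi\neq0$.
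\end{lemma}

\begin{proof}
The configuration $A_\epsilon$ is a small perturbation of $A_0$, and we have $Z_a\cap\Max_{A_\epsilon}(\xi)\subseteq\Max_{Z_a}(\xi)$ for each $\xi$. Apply \cref{lem:perturb} to $A_0$ and the configurations $Z_a$, with $X$ the unit sphere.
\end{proof}

If a finite group $\Gamma$ acts orthogonally on $V$, then a \emph{$\Gamma$-configuration} is a configuration with a $\Gamma$-action for which $p$ is equivariant. The next lemma plays the role of a barycentric subdivision.

\begin{lemma}\label{lem:separated}
There is a complete $\Gamma$-configuration with nonzero positions in which no tie contains two elements of the same orbit.
\end{lemma}

\begin{proof}
If $V=0$, take the empty configuration. Otherwise, let $B_0$ be any complete $\Gamma$-configuration. Let $B$ be the set of nonempty subsets $I\subseteq B_0$, with positions $|I|^{-1/2}\sum_{b\in I}p(b)$. Then $B$ is complete.

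Suppose that two distinct subsets of the same size $j$ are maximal at $\xi\neq0$, and let $h=h_B(\xi)>0$. List the values of $\xi$ on $B_0$ as $x_1\geqslant x_2\geqslant\cdots$, with partial sums $s_0=0,s_1,s_2,\ldots$\,. Then $j<|B_0|$ and $x_j=x_{j+1}$, so that
\[
2h\sqrt j=2s_j=s_{j-1}+s_{j+1}\leqslant h\big(\sqrt{j-1}+\sqrt{j+1}\big),
\]
which is impossible. Since $\Gamma$ preserves size, it only remains to delete the elements with position $0$.
\end{proof}

\section{The Width of a Representation}\label{sec:width}

For a finite group $K$, a \emph{$K$-module} is a finite-dimensional real representation. We write $\R K$ for the regular representation, $M^K$ for the fixed subspace of $M$, and $M\preccurlyeq N$ if $M$ embeds in $N$. Let $M\vee N$ be the module in which the multiplicity of each irreducible is the larger of its multiplicities in $M$ and $N$.

\begin{definition}\label{def:width}
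For a $K$-module $M$, let $M^+=M\vee(\R K)^m$ where $m=\dim M^K$. The \emph{width} of $M$ is $\wid_K(M)=\dim M$ if $K$ is trivial, and otherwise
\[
\wid_K(M)=\max\{\wid_L(M^+)\mid L\text{ is a proper subgroup of }K\},
\]
where $M^+$ is formed over $K$ and then restricted to $L$.
\end{definition}

For the trivial group we have $M^+=M$, so in all cases the width of $M$ depends only on $M^+$.

\begin{lemma}\label{lem:width}
Let $M$ and $N$ be $K$-modules.
\begin{enumerate}
\item If $M\preccurlyeq N$, then $\wid_K(M)\leqslant\wid_K(N)$.
\item $\wid_K(M\oplus(\R K)^j)=\wid_K(M)+j|K|$.
\item $\wid_K(M)\geqslant\dim M^+\geqslant|K|\dim M^K$.
\item If $L\leqslant K$, then $\wid_L(M)\leqslant\wid_K(M)$.
\item If $M\neq0$, then $\wid_K(M)=\max\{\wid_L(M)\mid L\leqslant K,\ M^L\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By comparing multiplicities, we see that $M\preccurlyeq N$ implies $M^+\preccurlyeq N^+$, and that $(M\oplus(\R K)^j)^+\cong M^+\oplus(\R K)^j$. Since $\R K$ restricts to $(\R L)^{[K:L]}$, parts (1) and (2) follow by induction on $|K|$. For (3), take the trivial subgroup in \cref{def:width}. Part (4) follows from (1) and $M\preccurlyeq M^+$. Part (5) follows from (4) and induction, as $M^+=M$ whenever $M^K=0$.
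\end{proof}

The following property is the reason for \cref{def:width}.

\begin{lemma}\label{lem:quotient}
Let $W$ be the submodule of $M$ generated by $x_1,\ldots,x_j$. Then
\[
\wid_K(M)\leqslant j|K|+\wid_K(M/W).
\]
If $j\leqslant\dim M^K$, then equality holds for all $(x_1,\ldots,x_j)$ in a dense open subset of $M^j$.
\end{lemma}

\begin{proof}
As $W$ is a quotient of $(\R K)^j$, we have $M\preccurlyeq(M/W)\oplus(\R K)^j$, and the inequality follows from \cref{lem:width}.

Let $W_0$ be the module whose multiplicities are the smaller of those in $M$ and $(\R K)^j$. We always have $W\preccurlyeq W_0$. Some tuple generates a copy of $W_0$, since $W_0$ embeds in $M$ and is a quotient of $(\R K)^j$. Hence $W\cong W_0$ exactly when the vectors $kx_i$ have the largest possible rank, and this is a nonempty Zariski-open condition. For such tuples we have
\[
(M/W)\oplus(\R K)^j\cong M\vee(\R K)^j.
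\]
If $j\leqslant\dim M^K$, then $(M\vee(\R K)^j)^+\cong M^+$, so this module has the same width as $M$.
\end{proof}

\section{Coloured Configurations}\label{sec:colourings}

In this section a finite group $\Gamma$ acts orthogonally on $V$, and also acts on a finite set $\Omega$ of \emph{colours}.

\begin{definition}
A \emph{colouring} of a $\Gamma$-configuration $A$ is an equivariant map $A\to\Omega$. It is \emph{proper} if it is injective on each tie. The pair $(V,\Omega)$ is \emph{$\Gamma$-colourable} if some complete $\Gamma$-configuration in $V$ has a proper colouring.
\end{definition}

We first show that the width bounds the number of colours from below.

\begin{proposition}\label{prop:necessary}
If a finite group $K$ acts freely on $\Omega$ and $(V,\Omega)$ is $K$-colourable, then $\wid_K(V)\leqslant|\Omega|$.
\end{proposition}

\begin{proof}
We use induction on $|K|+\dim V$, the case $V=0$ being trivial. If $V^K=0$, the result follows from \cref{lem:width}(5) and the inductive hypothesis.

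Otherwise, let $A$ be complete and properly coloured, and choose $\xi\in V^K$ with $h_A(\xi)=1$. The tie $T=\Max_A(\xi)$ is $K$-invariant and has distinct colours, so $K$ acts freely on it. Thus $W=\spn T$ is a nonzero module generated by $|T|/|K|$ elements.

We make $A'=A\setminus T$ into a $K$-configuration in $W^\perp$ by placing $a$ at the orthogonal projection of $p(a)/(1-\xi\cdot a)$. For $\zeta\in W^\perp$, we have $h_A(\xi+\zeta)\leqslant1$ if and only if $h_{A'}(\zeta)\leqslant1$. The set of such $\zeta$ is therefore bounded, so $A'$ is complete. Moreover, if $h_{A'}(\zeta)=1$, then
\[
\Max_A(\xi+\zeta)=T\cup\Max_{A'}(\zeta).
\]
Hence each tie of $A'$ has distinct colours, none of which is used by $T$. After deleting the elements which lie in no tie, we see that $W^\perp\cong V/W$ is $K$-colourable with $|\Omega|-|T|$ colours. By \cref{lem:quotient} and induction, $\wid_K(V)\leqslant|T|+\wid_K(V/W)\leqslant|\Omega|$.
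\end{proof}

\subsection{Partial colourings}

For the converse, we assume that $V\neq0$ and that
\begin{equation}\label{eq:free}
\text{each subgroup $K\leqslant\Gamma$ with $V^K\neq0$ acts freely on $\Omega$.}
\end{equation}
A $\Gamma$-configuration is \emph{partially coloured} if it has an invariant subset of \emph{coloured} elements, equipped with an equivariant map to $\Omega$. The other elements are \emph{blank}. We will remove blank elements one orbit at a time, while making sure that enough colours remain available around each tie.

\begin{definition}
Let $K\leqslant\Gamma$ with $V^K\neq0$. A $K$-invariant set $T$ of coloured elements is \emph{$K$-admissible} if its colours are distinct and
\[
|T|+\wid_K(V/\spn T)\leqslant|\Omega|.
\]
A complete, partially coloured $\Gamma$-configuration is \emph{good} if
\begin{enumerate}
\item[(G1)] no tie contains two blank elements of the same orbit; and
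\item[(G2)] for each $K\leqslant\Gamma$ with $V^K\neq0$, each $K$-invariant tie of coloured elements, including the empty tie, is $K$-admissible.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hereditary}
If $T$ is $K$-admissible, $L\leqslant K$, and $T'\subseteq T$ is $L$-invariant, then $T'$ is $L$-admissible.
\end{lemma}

\begin{proof}
The group $L$ acts freely on $T$, so the $L$-module $\spn T/\spn T'$ is generated by $|T\setminus T'|/|L|$ elements. \Cref{lem:quotient} and \cref{lem:width}(4) then give
\[
\wid_L(V/\spn T')\leqslant|T\setminus T'|+\wid_K(V/\spn T)\leqslant|\Omega|-|T'|.\qedhere
\]
\end{proof}

\subsection{Removing a blank element}

We replace a blank element by a small cluster with two parts. The first part is coloured, and is maximal in the directions close to the subspace fixed by the stabiliser. The second part takes care of all other directions, and consists of blank elements with smaller stabilisers.

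\begin{lemma}\label{lem:step}
Let $A$ be good, and let $u\in A$ be blank with stabiliser $K$. Then there is a good configuration whose blank elements are those of $A\setminus\Gamma u$, together with finitely many elements whose stabilisers have order less than $|K|$.
\end{lemma}

\begin{proof}
The affine hull of a nonempty tie does not contain $0$, so it meets $\R p(u)$ in at most one point. After multiplying the positions in $\Gamma u$ by a suitable scalar close to $1$, which creates no new ties, we may assume that $p(u)$ is not in the affine hull of any tie of coloured elements. It follows that
\begin{equation}\label{eq:independent}
p(u)\notin\spn T\quad\text{whenever $T$ is coloured and $T\cup\{u\}$ is a tie,}
\end{equation}
since a linear form takes the same positive value on all of $T\cup\{u\}$.

If $u$ lies in no tie, we delete its orbit and are done. Otherwise $p(u)$ is a nonzero vector of $V^K$, and
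\[
D=\{\xi\in V\mid\xi\cdot u=h_A(\xi)=1\}
\]
is a nonempty, compact, convex, $K$-invariant set. Averaging over $K$ maps $D$ onto $D^K=D\cap V^K$. For $\xi\in D$, let $C(\xi)$ be the set of coloured elements of $\Max_A(\xi)$. For $\xi\in D^K$ the set $C(\xi)$ is $K$-admissible, and by \eqref{eq:independent} we have
\[
m(\xi):=\dim\big(V/\spn C(\xi)\big)^K\geqslant1.
\]
Thus $|C(\xi)|+|K|\leqslant|\Omega|$ by \cref{lem:width}(3).

Let $\Omega_1,\ldots,\Omega_t$ be the $K$-orbits in $\Omega$, each of which has size $|K|$. The colours of a $K$-orbit of coloured elements form one of the sets $\Omega_i$, and we call $i$ its \emph{type}. We have shown that, for $\xi\in D^K$, the orbits in $C(\xi)$ have distinct types and omit at least one type.

\medskip\noindent\textit{The Fixed Subspace.}
We construct a configuration $Y$ in $V^K$, whose elements have types in $\{1,\ldots,t\}$, such that for each $\xi\in D^K$
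\begin{enumerate}
\item[(a)] the elements of $\Max_Y(\xi)$ have distinct types, none of which is the type of an orbit in $C(\xi)$; and
\item[(b)] $|\Max_Y(\xi)|\leqslant m(\xi)$.
\end{enumerate}

For a $K$-orbit $O$ of coloured elements, let $q_O\in V^K$ be the average of its positions, and let $s_O(\xi)=1-\xi\cdot q_O$. On $D^K$ this function is nonnegative, and it vanishes exactly when $O\subseteq C(\xi)$. By compactness there is an $\eta>0$ such that, for each $\xi\in D^K$, the functions $s_O$ with $s_O(\xi)\leqslant t\eta$ have a common zero in $D^K$. The corresponding orbits then have distinct types and omit at least one type.

Let $Y$ be the set of sequences $y=(O_1,\ldots,O_j)$, where $0\leqslant j<t$ and $O_i$ is an orbit of type $i$. We give $y$ the type $j+1$ and the position $\sum_{i=1}^j\big(q_{O_i}-(1-\eta)p(u)\big)$. For $\xi\in D^K$ we then have
\[
\xi\cdot y=\sum_{i=1}^j\big(\eta-s_{O_i}(\xi)\big).
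\]
Suppose that $y\in\Max_Y(\xi)$. Comparison with the empty sequence gives $\xi\cdot y\geqslant0$, so $s_{O_i}(\xi)\leqslant t\eta$ for each $i$. Hence $y$ is determined by $\xi$ and its type. If an orbit $O\subseteq C(\xi)$ had type $j+1$, then we would have $j+1<t$ by the choice of $\eta$, and $(O_1,\ldots,O_j,O)\in Y$ would take a larger value than $y$. This proves (a).

By \cref{lem:perturb} with $X=D^K$, property (a) survives small perturbations of $Y$ within $V^K$. We use such a perturbation to obtain (b). For each of the finitely many sets $C=C(\xi)$ with $\xi\in D^K$, let
\[
\Lambda_C=\{\zeta\in V^K\mid\zeta\cdot a=1\text{ for each }a\in C\cup\{u\}\}.
\]
By \eqref{eq:independent}, this affine space has dimension $m(\xi)-1$. For nonempty $Y_0\subseteq Y$, let $\Lambda_{C,Y_0}$ be the subset of $\Lambda_C$ on which all elements of $Y_0$ take the same value. Perturb the elements $y\in Y$ one at a time. Since $0\notin\Lambda_C$, by avoiding finitely many hyperplanes we can ensure that $\Lambda_{C,Y_0\cup\{y\}}\neq\Lambda_{C,Y_0}$ whenever $Y_0$ consists of earlier elements and $\Lambda_{C,Y_0}\neq\emptyset$. Then each nonempty $\Lambda_{C,Y_0}$ has dimension $m(\xi)-|Y_0|$. Taking $Y_0=\Max_Y(\xi)$ gives (b).

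Finally, we add a large multiple of $p(u)$ to all positions of $Y$. This does not change $\Max_Y(\xi)$, and it makes $h_Y$ positive on $D$.

\medskip\noindent\textit{The Cluster.}
Let $V'=(V^K)^\perp$, and let $B$ be the $K$-configuration in $V'$ given by \cref{lem:separated}. As $V'$ has no nonzero fixed vectors, each element of $B$ has a proper stabiliser in $K$. Choose a colour $\theta_i\in\Omega_i$ for each $i$. For $R>0$, define a partially coloured $K$-configuration
\[
Z=(Y\times K)\sqcup B
\]
as follows. The group $K$ acts on $Y\times K$ by left multiplication in the second coordinate. If $y$ has type $i$, then $(y,k)$ has position $p(y)$ and colour $k\theta_i$. Each $b\in B$ is blank and is placed at $Rp(b)$.

Let $\xi\in D$, and let $\xi'$ be its component in $V'$, so that $\xi-\xi'\in D^K$. If $\Max_Z(\xi)$ meets $B$, then $\xi'\neq0$ since $h_Y(\xi)>0$. Therefore
\begin{equation}\label{eq:blank}
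\Max_Z(\xi)\cap B\text{ does not contain two elements of the same $K$-orbit.}
\end{equation}
If $\Max_Z(\xi)$ meets $Y\times K$, then $Rh_B(\xi')\leqslant h_Y(\xi)$. Since $B$ is complete in $V'$, this gives $\|\xi'\|=O(1/R)$, uniformly on $D$. Fix $R$ so large that \cref{lem:perturb} applies with $X=D^K$. Then, for each such $\xi$, there is a $\xi_0\in D^K$ for which $C(\xi)\cup(\Max_Y(\xi)\times K)$ is contained in
\[
T(\xi_0):=C(\xi_0)\cup\big(\Max_Y(\xi_0)\times K\big).
\]

Now replace each element $gu\in\Gamma u$ by the cluster $gZ$. Formally, let
\[
A'=(A\setminus\Gamma u)\sqcup(\Gamma\times_KZ),
\]
where the class of $(g,z)$ is placed at $g(p(u)+\epsilon p(z))$, and colours are extended equivariantly. Fix $\epsilon>0$ as in \cref{lem:cluster}. Then $A'$ is complete, and the elements of $A\setminus\Gamma u$ in any tie of $A'$ form a tie of $A$. By (G1) for $A$, each tie of $A'$ meets at most one cluster. A tie which meets $Z$ is contained in $(\Max_A(\xi)\setminus\{u\})\cup\Max_Z(\xi)$ for some $\xi\in D$. Hence $A'$ satisfies (G1) by \eqref{eq:blank}, and each tie of coloured elements which meets $Z$ is contained in some $T(\xi_0)$. The new blank elements have stabilisers of order less than $|K|$.

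\medskip\noindent\textit{Restoring Admissibility.}
The new coloured elements form free $\Gamma$-orbits. We may thus move the elements $(y,1)$ independently in $V$, and extend this motion equivariantly. If the motion is small, it creates no new ties. By (b) and \cref{lem:quotient}, applied to the modules $V/\spn C(\xi_0)$, we can choose it so that
\[
|T(\xi_0)|+\wid_K\big(V/\spn T(\xi_0)\big)
=|C(\xi_0)|+\wid_K\big(V/\spn C(\xi_0)\big)
\]
for each of the finitely many sets $T(\xi_0)$. The right-hand side is at most $|\Omega|$, and the colours of $T(\xi_0)$ are distinct by (a). So each $T(\xi_0)$ is $K$-admissible.

To check (G2), let $T$ be an $L$-invariant tie of coloured elements, where $V^L\neq0$. If $T$ meets no cluster, it is a tie of $A$ with unchanged positions, and so it is $L$-admissible. Otherwise, after translating, we may assume that $T$ meets $Z$. As $T$ meets no other cluster, we have $L\leqslant K$. Since $T$ is contained in some $T(\xi_0)$, it is $L$-admissible by \cref{lem:hereditary}.
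\end{proof}

\begin{theorem}\label{thm:colouring}
Suppose that $V\neq0$ and that \eqref{eq:free} holds. Then $(V,\Omega)$ is $\Gamma$-colourable if and only if $\wid_K(V)\leqslant|\Omega|$ for each $K\leqslant\Gamma$ with $V^K\neq0$.
\end{theorem}

\begin{proof}
Necessity follows from \cref{prop:necessary}. Conversely, the inequalities say that the empty tie is always admissible. Hence the configuration of \cref{lem:separated}, with all of its elements blank, is good. Apply \cref{lem:step} repeatedly, always to a blank element whose stabiliser has the largest order. Each application reduces the number of blank orbits with stabilisers of this order, so we eventually reach a good configuration with no blank elements. Its colouring is proper by (G2) for the trivial subgroup.
\end{proof}

\section{Geodesic Growth}\label{sec:growth}

Let $G$ be a finitely generated group with a finite-index normal subgroup $H$. We write $F=G/H$ and $V=H^{\mathrm{ab}}\otimes\R$, and let $\pi\colon H\to V$ be the natural map. Conjugation makes $V$ into an $F$-module, and we fix an invariant inner product. The following configuration is a reformulation of the multiset and polytope of Bodart~\cite{bodart}.

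\begin{definition}
Given a generating set $S$ of $G$, let $\Delta$ be the graph with vertex set $F$ and an edge $f\to fs$ labelled $s$ for each $(f,s)\in F\times S$. A \emph{cycle} is a pair $c=(f,a)$, where the nonempty word $a$ labels a closed path at $f$ which repeats no other vertex and returns to $f$ only at its end. It has weight $\omega(c)=\omega(a)$, colour $f$, and position
\[
p(c)=f\pi(\overline a)/\omega(a).
\]
With $F$ acting by left multiplication, the cycles form a coloured $F$-configuration $A_S$.
\end{definition}

Call a word $\sigma$ \emph{closed} if $\overline\sigma\in H$. As in~\cite{bodart}, we read such a word as a path from $1\in F$ and erase each cycle as soon as it is completed. Let $c_1,\ldots,c_r$ be the erased cycles, with $c_i=(f_i,a_i)$, and let $t_i$ label the simple path from $1$ to $f_i$ which remains just after $c_i$ is erased. Each prefix of $\sigma$ represents the product of the elements $\overline{t_i}\,\overline{a_i}\,\overline{t_i}{}^{-1}$ erased so far, followed by the label of the remaining simple path. Thus
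\begin{equation}\label{eq:erasure}
\overline\sigma=\prod_{i=1}^r\overline{t_i}\,\overline{a_i}\,\overline{t_i}{}^{-1},\qquad
\pi(\overline\sigma)=\sum_{i=1}^r\omega(c_i)p(c_i),\qquad
\omega(\sigma)=\sum_{i=1}^r\omega(c_i).
\end{equation}
Since $\pi(H)$ is a subgroup which spans $V$, it follows that $A_S$ is complete.

The next lemma is the easy half of Bodart's criterion. We include its proof since we allow weights and do not assume that $H$ is nilpotent.

\begin{lemma}\label{lem:exponential}
If the colouring of $A_S$ is not proper, then $G$ has exponential geodesic growth with respect to $S$.
\end{lemma}

\begin{proof}
After translating, there are distinct cycles $(1,a)$ and $(1,b)$ which are maximal at some $\xi$ with $h_{A_S}(\xi)=1$. By \eqref{eq:erasure}, each closed word satisfies $\xi\cdot\pi(\overline\sigma)\leqslant\omega(\sigma)$. Equality holds for all words in $\{a,b\}^*$, so these are geodesics. Neither of $a$ and $b$ is a prefix of the other, so they generate a free monoid.
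\end{proof}

We quote the other half.

\begin{proposition}[Theorem~1 in~\cite{bodart}]\label{prop:bodart}
Suppose that $H$ is torsion-free and $s$-step nilpotent, and that $S$ is unweighted. If no two cycles of colour $1$ have positions on a common facet of the convex hull of $p(A_S)$, that is, if the colouring of $A_S$ is proper, then the geodesic growth with respect to $S$ is subexponential. If moreover $s\leqslant2$, then it is polynomial.
\end{proposition}

We now have everything needed for the characterisation.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with a torsion-free nilpotent normal subgroup $H$ of finite index. Let $F=G/H$ and $V=H^{\mathrm{ab}}\otimes\R$.
\begin{enumerate}
\item If $\wid_F(V)>|F|$, then $G$ has exponential geodesic growth with respect to every generating set.
\item If $\wid_F(V)\leqslant|F|$, then $G$ has an unweighted generating set for which the geodesic growth is subexponential, and polynomial if $H$ has step at most $2$.
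\end{enumerate}
The same statements hold for symmetric generating sets if $\wid_F(V)$ is replaced by the maximum of $\wid_K(V\otimes\chi)$ over all subgroups $K\leqslant F$ and all homomorphisms $\chi\colon K\to\{\pm1\}$.
\end{theorem}

\begin{proof}
If $V=0$, then $G$ is finite and there is nothing to prove. Let $\Omega=F$. For arbitrary generating sets we take $\Gamma=F$. For symmetric generating sets we take $\Gamma=F\times\{\pm1\}$, where $-1$ acts by negation on $V$ and trivially on $\Omega$. In the latter case, a subgroup of $\Gamma$ with a nonzero fixed vector does not contain $(1,-1)$. It is therefore the graph of a homomorphism $\chi\colon K\to\{\pm1\}$ with $K\leqslant F$, it acts freely on $\Omega$, and it acts on $V$ as $K$ acts on $V\otimes\chi$. So \eqref{eq:free} holds in both cases. By \cref{thm:colouring} and \cref{lem:width}(5), the inequality in (2) is in both cases equivalent to $(V,\Omega)$ being $\Gamma$-colourable.

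If $S$ is symmetric, then $A_S$ is a coloured $\Gamma$-configuration, with $-1$ acting by $(f,a)\mapsto(f,a^{-1})$. So in both cases, if $(V,\Omega)$ is not $\Gamma$-colourable, then the colouring of $A_S$ is not proper. Part (1) now follows from \cref{lem:exponential}.

For (2), let $A$ be a complete, properly coloured $\Gamma$-configuration, and delete the elements with position $0$. Then $\Gamma$ acts freely on $A$, by \eqref{eq:free}. We may thus perturb the positions equivariantly into the rational span of $\pi(H)$, keeping them nonzero, and then rescale so that they lie in $\pi(H)$. By \cref{lem:perturb}, the colouring remains proper.

Let $X$ be the set of positions of the elements of colour $1$. Then $p(A)=FX$, and no two points of $X$ lie on a common facet of the convex hull $\mathcal P$ of $FX$. For each $x\in X$, choose $g_x\in H$ with $\pi(g_x)=x$. In the symmetric case we have $X=-X$, and we take $g_{-x}=g_x^{-1}$. Fix a symmetric unweighted generating set $S_0$, and consider the unweighted generating set
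\[
S=S_0\cup\{g_x^N\mid x\in X\}.
\]
The new generators label loops in $\Delta$. Hence $A_S$ consists of $A_{S_0}$ and the cycles $(f,g_x^N)$, which have positions $Nfx$. For large $N$, the positions of $A_{S_0}$ lie in the interior of $N\mathcal P$. The colouring of $A_S$ is then proper, and \cref{prop:bodart} completes the proof.
\end{proof}

In particular, whether the inequality holds does not depend on the choice of $H$. A finitely generated linear or elementary amenable group either is virtually nilpotent or has exponential volume growth~\cite{tits,chou}. Since volume growth bounds geodesic growth from below, \cref{thm:main} decides which of these groups have subexponential geodesic growth. We also obtain the following extension of the obstruction in~\cite{bbes}, which is the case $k=1$.

\begin{corollary}\label{cor:betti}
If a finitely generated group has a subgroup of finite index $k$ which maps onto $\Z^{k+1}$, then it has exponential geodesic growth with respect to every generating set.
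\end{corollary}

\begin{proof}
Let $H$ be the normal core of such a subgroup $L$, and let $K=L/H$. Homomorphisms $L\to\R$ restrict injectively to $K$-invariant linear forms on $V$, so $\dim V^K\geqslant k+1$. By \cref{lem:width}, $\wid_F(V)\geqslant(k+1)|K|>|F|$. The proof of \cref{thm:main}(1) did not use the hypotheses that $H$ is nilpotent and torsion-free.
\end{proof}

\subsection{Examples}

In the following examples $G$ is virtually nilpotent, and $H$ is as in \cref{thm:main}.

\begin{example}\label{ex:cyclic}
Suppose that $V$ is a cyclic module, that is, $V\preccurlyeq\R F$. Then $V\otimes\chi\preccurlyeq(\R K)^{[F:K]}$ for all $K$ and $\chi$, so both versions of our inequality hold by \cref{lem:width}. This recovers the sufficient condition of~\cite{bbes}, and applies to the group in~\cite{be}. If $G$ maps onto $\Z$, then cyclicity is also necessary for subexponential geodesic growth: in this case $\R F\preccurlyeq V^+$, and so $\dim V^+\leqslant|F|$ forces $V\preccurlyeq\R F$.
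\end{example}

\begin{example}
Let $G=\Z^6\rtimes S_3$, where $\Z^6$ is the sum of three copies of the root lattice $A_2$. The module $V\otimes\chi$ has a nonzero $K$-fixed vector only if $|K|\leqslant2$, and in these cases it is a free module of dimension $6$. So $G$ has polynomial geodesic growth with respect to a symmetric generating set. However, $V$ is not cyclic, and every abelian subgroup of finite index lies in $\Z^6$. Thus no element of $G$ has an abelian normal closure of finite index.
\end{example}

\begin{example}
Let $G_r=\Z[e^{i\pi/3}]^r\rtimes C_6$ with $r\geqslant1$, where a generator of $C_6$ acts by multiplication by $e^{i\pi/3}$. Only the trivial subgroup has a nonzero fixed vector, so $\wid_F(V)=2r$. Hence $G_r$ has polynomial geodesic growth for some generating set if and only if $r\leqslant3$. On the other hand, $\Z\times G_2$ always has exponential geodesic growth by \cref{ex:cyclic}. Its subgroups of finite index have first Betti number $1$ or $5$, and the latter occurs only in index at least $6$. So the converse of \cref{cor:betti} fails even for virtually abelian groups.
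\end{example}

\section{Groups of Higher Step}\label{sec:higher}

We keep the notation of \cref{sec:growth}, with $H$ torsion-free and nilpotent. In this section we give an obstruction to polynomial geodesic growth which comes from commutators of length three. It is based on the integral $\int y^2\,dx$ of a planar path, which is the functional underlying Bodart's example in the Engel group~\cite{bodart}. To treat all generating sets at once, we find our geodesics by rearranging a word which solves an extremal problem.

Let $\mathfrak n$ be the real Malcev Lie algebra of $H$, modulo the fourth term of its lower central series. Let $\mathfrak g=V_1\oplus V_2\oplus V_3$ be the associated graded Lie algebra, so that $V_1=V$. By choosing complements in the lower central series, we identify $\mathfrak n$ with $\mathfrak g$ as a vector space. Their brackets then differ only by a bilinear map $V_1\times V_1\to V_3$. Each of these Lie algebras is a group under its own product
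\[
g*g'=g+g'+\tfrac12[g,g']+\tfrac1{12}\big([g,[g,g']]+[g',[g',g]]\big),
\]
and there is a homomorphism $\log\colon H\to(\mathfrak n,*)$ whose $V_1$-component is $\pi$. We consider vectors $v,w\in V$ whose brackets in $\mathfrak g$ satisfy
\begin{equation}\label{eq:engel}
[w,[w,v]]\notin\R\,[v,[v,w]].
\end{equation}

\begin{lemma}\label{lem:functional}
Suppose that \eqref{eq:engel} holds. There is a function $z\colon H\to\R$, and a real function $Z$ of finite sequences in $V$, with the following properties. In (1) and (2), sequences have at most $n$ terms, taken from a fixed finite set on which the implied constants may depend.
\begin{enumerate}
\item $z(h_1\cdots h_r)=Z(\pi(h_1),\ldots,\pi(h_r))+O(n^2)$.
\item Deleting a term changes $Z$ by $O(n^2)$, and exchanging two adjacent terms changes $Z$ by $O(n)$.
\item If all terms lie in the plane $\{xv+yw\mid x,y\in\R\}$, then $Z$ equals $\int y^2\,dx$ along the polygonal path from the origin with these steps.
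\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:engel}, we may extend the coordinates $x,y$ to linear forms on $V_1$, and choose linear forms $\mu$ on $V_2$ and $\lambda$ on $V_3$ with
\[
\mu([w,v])=1,\qquad\lambda([w,[w,v]])=1,\qquad\lambda([v,[v,w]])=0.
\]
For $g=g_1+g_2+g_3\in\mathfrak g$, let
\[
P(g)=\tfrac13x(g_1)y(g_1)^2+y(g_1)\mu(g_2)+2\lambda(g_3).
\]
Define $z(h)=P(\log h)$ and $Z(v_1,\ldots,v_r)=P(v_1*\cdots*v_r)$, with the product taken in $\mathfrak g$. If $g$ lies in the subalgebra generated by $v$ and $w$, then the product formula gives
\[
P\big(g*(\alpha v+\beta w)\big)-P(g)=\alpha\big(y(g_1)^2+y(g_1)\beta+\tfrac13\beta^2\big).
\]
This is the integral of $y^2\,dx$ along the step $(\alpha,\beta)$ from $g_1$, which proves (3).

A product of at most $n$ bounded elements is a sum of $O(n)$ single terms, $O(n^2)$ brackets and $O(n^3)$ double brackets, with bounded coefficients. In particular, its $V_i$-component is $O(n^i)$. Replacing the product of the $\log h_i$ in $\mathfrak n$ by the product of the $\pi(h_i)$ in $\mathfrak g$ changes the three components by $0$, $O(n)$ and $O(n^2)$. Deleting a term changes them by $O(1)$, $O(n)$ and $O(n^2)$. Exchanging adjacent terms multiplies the product by a conjugate of a bounded element of $V_2\oplus V_3$, and so changes them by $0$, $O(1)$ and $O(n)$. Parts (1) and (2) follow from the formula for $P$.
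\end{proof}

Call a path in $\Delta$ \emph{flexible} if it has a subpath $cc'$, where $c$ is a cycle, $c'$ is a closed path at the same vertex, and $cc'\neq c'c$.

\begin{lemma}\label{lem:rigid}
Let $d=|F|$. A path of length $L$ in $\Delta$ which is not flexible contains a power $c^r$ of a cycle with $r\geqslant(L-d(d+1))/d^2$. If $c^r$ occurs in a closed word, then $r-1$ consecutive copies of one rotation of $c$ are erased while it is being read.
\end{lemma}

\begin{proof}
If $L\geqslant d$, then a cycle $c$, based at some vertex $f$, occurs among the first $d$ edges. Let $cc'$ be the subpath from the start of $c$ to the last visit to $f$. Since $cc'=c'c$ and $c$ repeats no edge, $c'$ is a power of $c$. The rest of the path never returns to $f$, and we apply the same argument to it. Thus the path consists of at most $d$ powers of cycles and at most $d+1$ paths of length less than $d$. This gives the first claim.

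For the second claim, consider the simple path which remains when $c^r$ begins, and let $f'$ be its first vertex that lies on $c$. Within one turn of $c$ we reach $f'$. From then on, each full turn erases the rotation of $c$ based at $f'$.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $S$ be a generating set of $G$, and let $E$ be an edge of the convex hull of $p(A_S)$, with direction $w$. Suppose that some $v\in E\setminus p(A_S)$ satisfies \eqref{eq:engel}. Then there is a $\kappa>0$ such that $\gamma_S(n)\geqslant\exp(\kappa n^{1/3})$ for all large $n$.
\end{proposition}

\begin{proof}
Choose $\xi$ whose maximum on the convex hull is $1$ and is attained exactly on $E$. A cycle whose position lies on $E$ is called an \emph{$E$-cycle}. Its position is $v+\alpha w$ with $\alpha\neq0$, and the two ends of $E$ give values of $\alpha$ with opposite signs.

Let $\sigma$ be a closed word of weight at most $n$, with erased cycles $c_1,\ldots,c_r$. By \eqref{eq:erasure}, its \emph{defect}
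\[
\delta(\sigma):=\omega(\sigma)-\xi\cdot\pi(\overline\sigma)=\sum_{i=1}^r\omega(c_i)(1-\xi\cdot c_i)
\]
is nonnegative, and all but $O(\delta(\sigma))$ of the $c_i$ are $E$-cycles. Let $I(\sigma)$ be the integral of $y^2\,dx$ along the planar path whose steps are the vectors $\omega(c_i)p(c_i)$ of the $E$-cycles, in order. The coordinate $x$ increases along this path, so $I(\sigma)\geqslant0$.

Next, fix a section $\tau\colon F\to G$ with $\tau(1)=1$, and attach the element $\tau(f)s\tau(fs)^{-1}\in H$ to the edge $(f,s)$ of $\Delta$. The product of these elements along $\sigma$ is $\overline\sigma$. Let $Z(\sigma)$ be the value of $Z$ on the sequence of their images under $\pi$. Applying \cref{lem:functional} to this product and to the product in \eqref{eq:erasure}, we find a constant $C>0$, independent of $n$, such that
\begin{equation}\label{eq:estimates}
|z(\overline\sigma)-Z(\sigma)|\leqslant Cn^2
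\quad\text{and}\quad
|z(\overline\sigma)-I(\sigma)|\leqslant C(\delta(\sigma)+1)n^2.
\end{equation}

\medskip\noindent\textit{An Extremal Word.}
Let $M=2C+2$, and define
\[
\Psi(\sigma)=Mn^2\big(2\,\xi\cdot\pi(\overline\sigma)-\omega(\sigma)\big)-z(\overline\sigma)
=Mn^2\big(\omega(\sigma)-2\delta(\sigma)\big)-z(\overline\sigma).
\]
From now on, $\sigma$ is a closed word of weight at most $n$ which maximises $\Psi$. If a closed word of weight at most $n$ is not a geodesic, then replacing it by a geodesic for the same element increases $\Psi$ by at least $Mn^2$. Therefore
\begin{equation}\label{eq:margin}
\text{each closed $\sigma'$ with $\omega(\sigma')\leqslant n$ and $\Psi(\sigma')>\Psi(\sigma)-Mn^2$ is a geodesic.}
\end{equation}

We bound $\Psi(\sigma)$ from below. Let $(f_1,a_1)$ and $(f_2,a_2)$ be cycles at the two ends of $E$. For $i=1,2$, choose words $t_i$ and $t_i'$ which represent $\tau(f_i)$ and its inverse. With $k=\lfloor n^{1/3}\rfloor$, consider
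\[
\sigma_0=\big(t_1a_1^{j_1}t_1'\,t_2a_2^{j_2}t_2'\big)^k.
\]
By solving two linear equations and rounding down, we may choose $j_1,j_2\geqslant0$ so that the word in brackets has weight between $n/k-O(1)$ and $n/k$, and has $y$-displacement $O(1)$. Then $n-O(k)\leqslant\omega(\sigma_0)\leqslant n$ and $\delta(\sigma_0)=O(k)$. The element $\overline{\sigma_0}$ is a product of at most $n$ factors $\tau(f_i)\overline{a_i}\tau(f_i)^{-1}$, and the corresponding planar path satisfies $|y|=O(n/k+k)=O(n^{2/3})$. \Cref{lem:functional} gives $z(\overline{\sigma_0})=O(n^{7/3})$, and hence
\[
\Psi(\sigma)\geqslant\Psi(\sigma_0)\geqslant Mn^3-O(n^{7/3}).
\]
On the other hand, \eqref{eq:estimates} gives $\Psi(\sigma)\leqslant Mn^2\omega(\sigma)-n^2\delta(\sigma)-I(\sigma)+Cn^2$. Comparing these bounds, we obtain
\begin{equation}\label{eq:extremal}
\omega(\sigma)=n-O(n^{1/3}),\qquad\delta(\sigma)=O(n^{1/3}),\qquad I(\sigma)=O(n^{7/3}).
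\end{equation}

\medskip\noindent\textit{Rearranging the Extremal Word.}
Let $L=\lceil\rho n^{2/3}\rceil$, where $\rho$ is a large constant. For large $n$, the path of $\sigma$ contains at least $\kappa_1n^{1/3}/\rho$ disjoint pieces of length $L$. Here and below, $\kappa_1,\kappa_2,\kappa_3>0$ are independent of $n$ and $\rho$.

By \cref{lem:rigid}, while reading a piece which is not flexible we erase at least $\kappa_2L$ consecutive copies of one cycle. For large $n$ this must be an $E$-cycle, since $\delta(\sigma)=O(n^{1/3})$. These copies give a straight segment of the planar path, with horizontal length at least $\kappa_2L$ and slope $\alpha$ in a fixed finite set of nonzero numbers. Since
\[
\int_0^\ell(y_0+\alpha x)^2\,dx\geqslant\alpha^2\ell^3/12,
\]
the segment contributes at least $\kappa_3L^3$ to $I(\sigma)$. Different pieces give non-overlapping segments. By \eqref{eq:extremal}, there are therefore only $O(n^{1/3}/\rho^3)$ pieces which are not flexible. Fix $\rho$ so large that at least half of the pieces are flexible.

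In each flexible piece, choose a subpath $cc'$ as in the definition. Replacing it by $c'c$ gives a different path with the same edges and endpoints. This replacement can be carried out by at most $|F|L$ exchanges of adjacent edges, so it changes $Z$ by $O(nL)=O(n^{5/3})$. Hence there is a $\kappa_4>0$, independent of $n$, and a set of $\lfloor\kappa_4n^{1/3}\rfloor$ flexible pieces, such that making the replacement in any subset of them changes $Z$ by at most $n^2$.

Each resulting word $\sigma'$ is closed, and has $\omega(\sigma')=\omega(\sigma)$ and $\pi(\overline{\sigma'})=\pi(\overline\sigma)$. By \eqref{eq:estimates},
\[
|\Psi(\sigma')-\Psi(\sigma)|=|z(\overline{\sigma'})-z(\overline\sigma)|\leqslant(2C+1)n^2<Mn^2,
\]
so $\sigma'$ is a geodesic by \eqref{eq:margin}. Different subsets give different words, and thus $\gamma_S(n)\geqslant2^{\lfloor\kappa_4n^{1/3}\rfloor}$.
\end{proof}

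This gives our second main result.

\begin{theorem}\label{thm:free}
Let $G$ contain a free nilpotent group of finite rank $r\geqslant2$ and step $s\geqslant3$ as a subgroup of finite index. Then for every generating set $S$ there is a $\kappa>0$ such that $\gamma_S(n)\geqslant\exp(\kappa n^{1/3})$ for all large $n$. Moreover, $G$ has intermediate geodesic growth with respect to some generating set if and only if $\wid_F(V)\leqslant|F|$.
\end{theorem}

\begin{proof}
Let $H$ be the normal core of the free nilpotent subgroup. Then $\mathfrak g$ is the free $3$-step nilpotent Lie algebra of rank $r$, so \eqref{eq:engel} holds whenever $v$ and $w$ are linearly independent. The convex hull of $p(A_S)$ has dimension $r\geqslant2$, so it has an edge $E$, and the line through $E$ does not contain $0$. \Cref{prop:edge} thus applies to any of the infinitely many points of $E\setminus p(A_S)$. The last statement follows from \cref{thm:main}.
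\end{proof}

\begin{corollary}
Let $N$ be the free nilpotent group of rank $r\geqslant2$ and step $s\geqslant3$, and let $C_r$ permute its basis cyclically. Then $N\rtimes C_r$ has intermediate geodesic growth with respect to some symmetric generating set, and has polynomial geodesic growth with respect to no generating set.
\end{corollary}

\begin{proof}
Here $V$ is the regular representation of $C_r$, so the result follows from \cref{ex:cyclic}, \cref{thm:main} and \cref{thm:free}.
\end{proof}

The corresponding group with $s=2$ has the same $F$ and $V$, and has polynomial geodesic growth for some generating set. Thus no condition on $F$ and $V$ alone can characterise polynomial geodesic growth among all virtually nilpotent groups.

\end{document}
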